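\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
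\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normal complements]{Torsion in normal complements in integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite group $G$ can have a normal complement in the group $V(\Z G)$ of normalized units of its integral group ring without having a torsion-free one. This answers a question of Dennis in the negative, even when one is free to choose the complement. The examples include $A_5$ and a solvable group of order $288$. We also prove that the non-abelian composition factors of a group with a normal complement are projective special linear groups, and we classify the groups with trivial solvable radical that have a normal complement. In the positive direction, we construct a torsion-free normal complement for $S_4$, and we prove that $\GL_2(q)$ has one if and only if $q$ is odd or $q=2$. Consequently, for odd $q$, every finite subgroup of $V(\Z\GL_2(q))$ is isomorphic to a subgroup of $\GL_2(q)$.
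\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V(\Z G)$ be the group of units of augmentation one in the integral group ring $\Z G$. A normal complement of $G$ is a normal subgroup $N$ of $V(\Z G)$ such that $V(\Z G)=N\rtimes G$. If $N$ is torsion-free, then every finite subgroup of $V(\Z G)$ embeds in $G$, and in particular $\Z G$ determines $G$ up to isomorphism. Dennis \cite{Den} asked whether a normal complement always exists and, when one exists, whether it is torsion-free.

Cliff, Sehgal and Weiss \cite{CSW} found torsion-free normal complements for the groups having an abelian normal subgroup with quotient abelian of odd order, or abelian of exponent dividing $4$ or $6$; see also \cite{PS} and \cite[Chapter 4]{Seh}. Roggenkamp and Scott answered the first question in the negative with metabelian examples \cite{RS1}, and studied splittings further in \cite{RS2}. Concerning the second question, Allen and Hobby \cite{AH1} showed that $S_3$ has one normal complement containing involutions and another that is torsion-free. What remains is to decide whether a group with a normal complement always has \emph{some} torsion-free normal complement. To our knowledge this was undecided even for $S_4$, whose unit group is described in \cite{AH2}. Finding further classes of groups with a torsion-free normal complement is posed as a challenge in the survey \cite[Problem 2.3]{Jes}, where all the recorded classes consist of solvable groups.

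In this paper we show that torsion cannot always be avoided. Each of the simple groups $\SL_n(q)$ with $q$ even and $\gcd(n,q-1)=1$ has a normal complement, and all its normal complements contain involutions (Theorem \ref{nonsolvable} and Corollary \ref{radical}). The same holds for a solvable group of order $288$ (Theorem \ref{solvable}). The proofs rest on a description of certain finite quotients of $V(\Z G)$. This description also shows that every non-abelian composition factor of a group with a normal complement is of the form $\PSL_n(q)$, and it determines the groups with trivial solvable radical that have a normal complement. Congruence subgroup theorems are an established tool in this subject, and we claim no priority for the non-existence of normal complements in particular families of simple groups. The analogous question of which simple groups are unit groups of rings is answered in \cite{DO}.

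We then turn to positive results. Twisting the obvious retraction by a cocycle defined modulo $4$, we obtain a torsion-free normal complement for $S_4$ (Theorem \ref{S4}). Finally, we prove that $\GL_2(q)$ has a torsion-free normal complement exactly when $q$ is odd or $q=2$ (Theorem \ref{GL2}). As far as we know, this gives the first infinite family of non-solvable groups with a torsion-free normal complement. The main step is to show that, for $q$ a power of an odd prime $p$, no unit of order $p$ acts trivially on the natural module.

\section{Preliminaries}

Throughout, $G$ is a finite group and $V=V(\Z G)$. We write $\U(R)$ for the unit group of a ring $R$, $\aug$ for the augmentation map, and $\Delta(H)$ for the augmentation ideal of $\Z H$. For a subgroup $H$ of $G$ we put $\widetilde H=\sum_{h\in H}h$. The commutator subgroup of a group $\Gamma$ is $\Gamma'$.

The normal complements of $G$ are the kernels of the \emph{retractions}, that is, of the homomorphisms $\rho:V\to G$ which are the identity on $G$. If $G=\U(R)$ for a ring $R$, then the inclusion of $G$ in $R$ extends to a ring homomorphism $\Z G\to R$, whose restriction to $V$ is a retraction. This is the classical circle group argument (see \cite{PS}).

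For $x\in G$ and $v\in\Z G$, let $\varepsilon_x(v)$ be the sum of the coefficients of $v$ on the conjugacy class of $x$. We use the following facts on torsion units.

\begin{theorem}\label{torsion}
Let $v\in V$ have finite order.
\begin{enumerate}
\item (Berman--Higman, see \cite{Seh}) If $v\neq1$ then $\varepsilon_1(v)=0$.
\item (\cite[Theorem 2.3]{Her}) If $\varepsilon_x(v)\ne0$ then the order of $x$ divides the order of $v$.
\item (\cite[Section 3]{Her}) Suppose that the prime $p$ does not divide the order of $v$. Let $\varphi$ be the Brauer character of a representation of $G$ in characteristic $p$, and let $\varphi(v)$ be the sum of the lifted eigenvalues of $v$ in this representation. Then $\varphi(v)=\sum_x\varepsilon_x(v)\varphi(x)$, where $x$ runs through representatives of the $p$-regular classes.
\item (\cite{MS}) If $A$ is an abelian normal subgroup of $G$ and $v\in1+\Delta(A)\Delta(G)$, then $v=1$.
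\end{enumerate}
\end{theorem}

All the torsion that we find in normal complements comes from a single unit of $\Z S_3$. Involutions of this kind go back to Hughes and Pearson \cite{HP}.

\begin{lemma}\label{involution}
Let $H=\langle a,b\mid a^3=b^2=1,\ bab=a^{-1}\rangle$ and
$$u_H=a-a^2+(a+a^2-1)b.$$
Then $u_H$ is an involution of $V(\Z H)$ that does not belong to $H$, and $u_H\equiv1+\widetilde H \pmod{2\Z H}$.
\end{lemma}

\begin{proof}
Put $s=1+a+a^2$. The elements $a-a^2$ and $(s-2)b$ anticommute, and their squares are $s-3$ and $4-s$. Hence $u_H^2=1$. The other assertions are clear.
\end{proof}

For an ideal $I$ of a ring $R$, let $\GL_n(R,I)$ be the congruence subgroup of level $I$. Let $E_n(R,I)$ be the normal closure in $E_n(R)$ of the elementary matrices with off-diagonal entry in $I$. Orders and finite rings have stable rank at most $2$, so the stability theorem of Bass and Vaserstein gives the following.

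\begin{theorem}[{\cite[Chapter V]{Bas}, \cite{Vas}}]\label{stability}
Let $R$ be a finite ring or an order in a finite dimensional semisimple $\Q$-algebra, let $I$ be an ideal of $R$ and let $n\ge3$. Then $E_n(R,I)$ is the kernel of $\GL_n(R,I)\to K_1(R,I)$. In particular $\GL_n(R)'=E_n(R)$, and this group is perfect.
\end{theorem}

We also need strong approximation and a theorem of Hikari. Here $\SL_1$ denotes the group of units of reduced norm one.

\begin{theorem}[{\cite[Theorem 7.12]{PR}}]\label{approximation}
Let $\Lambda$ be an order in a finite dimensional semisimple $\Q$-algebra none of whose simple components is a totally definite quaternion algebra. Then $\SL_1(\Lambda)$ is dense in $\prod_p\SL_1(\Z_p\otimes\Lambda)$.
\end{theorem}

\begin{theorem}[\cite{Hik}]\label{hikari}
Let $D$ be a division algebra of characteristic zero. A non-abelian simple quotient of a finite subgroup of $\GL_2(D)$ is isomorphic to $\PSL_2(5)$ or to $\PSL_2(9)$.
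\end{theorem}

Finally, recall that the only isomorphisms among the simple groups $\PSL_n(q)$ and the alternating groups are $\PSL_2(4)\cong\PSL_2(5)\cong A_5$, $\PSL_2(7)\cong\PSL_3(2)$, $\PSL_2(9)\cong A_6$ and $\PSL_4(2)\cong A_8$ (see \cite{Wil}). Thus a simple group is isomorphic to $\SL_n(q)$ for at most one pair $(n,q)$ with $n\ge 2$.

\section{Finite quotients of the unit group}

In this section we study homomorphisms from $V$ to finite groups. We treat one Wedderburn component at a time and locate relative elementary subgroups inside a given normal subgroup of $V$. This method is used in \cite{JL} for the group generated by the bicyclic units, and in \cite[Section 6]{JORV} for the commutator subgroup.

Let $e$ be a primitive central idempotent of $\Q G$ and write $\Q Ge=M_n(D)$ with $D$ a division algebra. We call $e$ \emph{small} if $n\le2$ and \emph{large} otherwise. For a central idempotent $f$ of $\Q G$ and a positive integer $m$, put
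$$V(m)=V\cap(1+m\Z G),\qquad V_f=\{v\in V: v(1-f)=1-f\},\qquad V_f(m)=V_f\cap V(m).$$
These are normal subgroups of $V$. The group $V_{1-f}$ is the kernel of $v\mapsto vf$, and it commutes with $V_f$.

\begin{lemma}\label{splitting}
We have $V_f(|G|m)\subseteq\prod_eV_e(m)$, where $e$ runs through the primitive central idempotents with $ef=e$.
\end{lemma}

\begin{proof}
Let $v\in V_f(|G|m)$. As $|G|e\in\Z G$, both $v_e=1+(v-1)e$ and its inverse $1+(v^{-1}-1)e$ lie in $1+m\Z G$. They have augmentation one, so $v_e\in V_e(m)$. Moreover $v=\prod_ev_e$.
\end{proof}

\begin{lemma}\label{central}
Let $\phi:V\to F$ be a homomorphism onto a finite group and let $e$ be large. Then $\phi(V_e(m))$ is central in $F$ for some $m$.
\end{lemma}

\begin{proof}
Write $\Q Ge=M_n(D)$, choose an order $\O$ in $D$ and put $B=M_n(\O)$. Choose a positive integer $c$ with $cB\subseteq\Z G$ and $c\,\Z Ge\subseteq B$. Put $k=c|F|$ and $I=k\O$. The group $E_n(\O,I)$ is generated by matrices $e+kx$ with $x\in B$ and $x^2=0$. For such an $x$ we have $1+cx\in V$ and $1+kx=(1+cx)^{|F|}$. Therefore
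\begin{equation}\label{elementary}
1-e+E_n(\O,I)\subseteq\ker\phi.
\end{equation}

Let $m=c^2k^2$, $v\in V$ and $w=1+mz\in V_e(m)$. Then $z=ze\in\Z G$. The matrices $a=ck\,ve$ and $b=ck\,zv^{-1}$ lie in $M_n(I)$, and
$$vwv^{-1}e=e+ab,\qquad we=e+ba.$$
Both of these belong to $\GL_n(\O,I)$. Writing $1$ for the identity of $B$, we have
$$\mat{1+ab}{0}{0}{(1+ba)^{-1}}=\mat{1}{0}{-b(1+ab)^{-1}}{1}\mat{1}{a}{0}{1}\mat{1}{0}{b}{1}\mat{1}{-(1+ab)^{-1}a}{0}{1}.$$
Hence $e+ab$ and $e+ba$ have the same class in $K_1(\O,I)$. By Theorem \ref{stability} and (\ref{elementary}), $vwv^{-1}w^{-1}\in\ker\phi$.
\end{proof}

\begin{lemma}\label{image}
Let $f$ be a sum of large idempotents and let $I=\Z G\cap\Q Gf$. If $\pi:\Z G\to R$ is a homomorphism to a finite ring with $\pi(I)=R$, then $\U(R)'\subseteq\pi(V_f)$.
\end{lemma}

\begin{proof}
The kernel of the projection from $\Z G$ to $\Lambda=\Z Gf$ annihilates $I$, so it is killed by $\pi$. Thus $\pi$ induces a map $\Lambda\to R$. Let $J$ be its kernel. The ideal $I$ has finite index in $\Lambda$ and $I+J=\Lambda$, so $\Lambda/(I\cap J)\cong\Lambda/I\times R$.

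Every unit of this finite ring lifts to a unit of $\prod_p\Z_p\otimes\Lambda$, and commutators have reduced norm one. By Theorem \ref{approximation}, for each $x\in\U(R)'$ the element $(1,x)$ is the image of some $y\in\SL_1(\Lambda)$. Then $y-f$ and $y^{-1}-f$ lie in $I$, so $v=1-f+y$ is a unit of $\Z G$. The augmentation vanishes on $\Q Gf$. Hence $v\in V_f$, and $\pi(v)=x$.
\end{proof}

\begin{proposition}\label{quotients}
Let $\phi:V\to F$ be a homomorphism onto a finite group that has a unique minimal normal subgroup $X$, and suppose that $X$ is non-abelian. Then one of the following holds.
\begin{enumerate}
\item[(a)] The map $\phi$ factors through $v\mapsto ve$ for some small $e$.
\item[(b)] There is a ring homomorphism $\pi:\Z G\to M_n(\F_q)$, with $n\geq 2$, such that $\SL_n(q)\subseteq\pi(V)$ and $\ker\phi=\{v\in V:\pi(v)\text{ is scalar}\}$. This identifies $F$ with a subgroup of $\PGL_n(q)$ and $X$ with $\PSL_n(q)$.
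\end{enumerate}
\end{proposition}

\begin{proof}
We have $C_F(X)=1$, and $F$ has no non-trivial solvable normal subgroup. We also use the following observation.
\begin{equation}\label{prime}
\text{If }N_1,\dots,N_r\unlhd V\text{ and }\textstyle\bigcap_iN_i\subseteq\ker\phi,\text{ then }N_i\subseteq\ker\phi\text{ for some }i.
\end{equation}
Indeed, otherwise every $\phi(N_i)$ contains the perfect group $X$. Then so does the image of the iterated commutator $[N_1,\dots,N_r]$, which lies in $\bigcap_iN_i$.

Assume that (a) fails. If $e$ is small and $\phi(V_e)\ne1$, then $X\subseteq\phi(V_e)$ and so $\phi(V_{1-e})\subseteq C_F(X)=1$, which is (a). Thus $\phi(V_e)=1$ for all small $e$. If $e$ is large then $\phi(V_e(m))=1$ for some $m$, by Lemma \ref{central}. By Lemma \ref{splitting}, it follows that $\phi(V(m))=1$ for some $m$.

Let $\pi_1,\dots,\pi_r$ be the maps from $\Z G$ onto the simple quotients of the finite ring $\Z G/m\Z G$, and let $N_i=\{v\in V:\pi_i(v)=1\}$. The group $(\bigcap_iN_i)/V(m)$ is nilpotent, so $\phi(\bigcap_iN_i)=1$. By (\ref{prime}), $\phi$ factors through one of the maps $\pi_i$, say $\pi:\Z G\to M_n(\F_q)$.

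Let $f$ be the sum of all large idempotents and let $I=\Z G\cap\Q Gf$. Suppose that $\pi(I)=0$. Then $\ker\phi$ contains $V_f$, which is the intersection of the groups $V_{1-e}$ with $e$ small, and (\ref{prime}) gives (a). Hence the ideal $\pi(I)$ is all of $M_n(\F_q)$, and $\GL_n(q)'\subseteq\pi(V)$ by Lemma \ref{image}.

Since $F$ is not solvable, neither is $\GL_n(q)$. So $\GL_n(q)'=\SL_n(q)$ and $\PSL_n(q)$ is simple. As $F$ has trivial center, it is a quotient of the image of $V$ in $\PGL_n(q)$. This image contains $\PSL_n(q)$, so its proper quotients are cyclic. Therefore it is isomorphic to $F$, and (b) holds.
\end{proof}

\section{Non-solvable groups with a normal complement}

We now apply Proposition \ref{quotients} to a retraction followed by the action of $G$ on a chief factor.

\begin{theorem}\label{nonsolvable}
Let $G$ be a finite group with a normal complement $N$ in $V(\Z G)$.
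\begin{enumerate}
\item Every non-abelian composition factor of $G$ is isomorphic to some $\PSL_n(q)$.
\item Every non-abelian minimal normal subgroup of $G$ is a direct factor of $G$ and is isomorphic to some $\SL_n(q)$ with $\gcd(n,q-1)=1$.
\item If $q$ is even for one of the subgroups in (2), then $N$ contains an involution.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be the retraction with kernel $N$. Let $X/Y$ be a non-abelian chief factor of $G$, put $F=G/C_G(X/Y)$, and let $\phi:V\to F$ be induced by $\rho$. The image of $X$ is the unique minimal normal subgroup of $F$ and is isomorphic to $X/Y$. So Proposition \ref{quotients} applies.

(1) In case (b) we have $X/Y\cong\PSL_n(q)$. In case (a), $F=\phi(G)$ is a quotient of $Ge$, and $Ge$ embeds in $\GL_2(D)$ for a division algebra $D$. By Theorem \ref{hikari}, the simple factors of $X/Y$ are isomorphic to $\PSL_2(5)$ or $\PSL_2(9)$.

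(2) Now let $Y=1$. In case (a), $X$ would embed in $Ge$, and so $A_5$ or $A_6$ would embed in $\GL_2(D)$. Both groups contain a Klein four-group. A Klein four-group in $\GL_2(D)$ is diagonalizable with entries $\pm1$, so it contains the central element $-1$. This is impossible in a non-abelian simple group. Thus (b) holds.

The group $\pi(X)$ is perfect and maps isomorphically onto $\PSL_n(q)$. So $\pi(X)$ and $\SL_n(q)$ generate the same group together with the scalars, and taking commutator subgroups gives $\pi(X)=\SL_n(q)$. Hence $X\cong\SL_n(q)$ is simple and $\gcd(n,q-1)=1$. It follows that $\PGL_n(q)=\PSL_n(q)$, so $X$ maps onto $F$. That is, $G=X\times C_G(X)$.

(3) The pair $(n,q)$ is determined by $X$. Suppose that $q$ is even. Let $H\cong S_3$ be the subgroup of $X$ that $\pi$ maps to $\SL_2(2)$, placed in the upper left corner of $\SL_n(q)$. Then $\pi(\widetilde H)=0$: on the first two coordinates $1+a+a^2$ acts as zero, and on the others $\widetilde H$ acts as $6=0$. By Lemma \ref{involution}, $\pi(u_H)=1$. Therefore $z=\rho(u_H)$ lies in $C_G(X)$.

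Since $u_H\in\Z X$ commutes with $C_G(X)$, so does $z$. Thus $z$ is central in $G$, and $z^2=1$. As $u_H\notin G$, the element $u_Hz$ is an involution in $N$.
\end{proof}

Every simple group $\PSL_n(q)$ occurs in part (1), because $\GL_n(q)$ is the unit group of a ring.

\begin{corollary}\label{radical}
A finite group with trivial solvable radical has a normal complement if and only if it is a direct product of simple groups $\SL_{n_i}(q_i)$ with $\gcd(n_i,q_i-1)=1$. If some $q_i$ is even, then none of its normal complements is torsion-free.
\end{corollary}

\begin{proof}
Suppose that $G$ has a normal complement, and let $X_1,\dots,X_r$ be its minimal normal subgroups. They are non-abelian and $\bigcap_iC_G(X_i)=1$. By Theorem \ref{nonsolvable}, $G/C_G(X_i)\cong X_i$. So $|G|\le\prod_i|X_i|$, and $G=\prod_iX_i$ has the stated form.

Conversely, for such a product the natural representations of the factors give a homomorphism $V\to\prod_i\PGL_{n_i}(q_i)$. Its restriction to $G$ is an isomorphism, so its kernel is a normal complement. The last assertion is Theorem \ref{nonsolvable}(3).
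\end{proof}

In particular, $A_5\cong\SL_2(4)$ has a normal complement but no torsion-free one.

\section{A solvable group whose normal complements all have torsion}

Since normal complements have mostly been studied for solvable groups, we show that the same phenomenon occurs among them. Regard $\F_4$ as a subring of $M_2(\F_2)$.

\begin{theorem}\label{solvable}
The group
$$G=\left\{\mat{h}{y}{0}{c}: h\in\GL_2(2),\ y\in M_2(\F_2),\ c\in\F_4^{\times}\right\}\subseteq\GL_4(2)$$
is solvable of order $288$. It has a normal complement in $V(\Z G)$, and one fixed involution of $V(\Z G)$ belongs to all of its normal complements.
\end{theorem}

\begin{proof}
The group $G$ is the unit group of a subring of $M_4(\F_2)$, so it has a normal complement. We have $G=Q\rtimes(H\times C)$, where $Q=M_2(\F_2)$ additively, $H=\GL_2(2)\cong S_3$, $C=\F_4^\times$, and $(h,c)$ acts by $y\mapsto hyc^{-1}$. This action is faithful and irreducible, and $C_Q(C)=1$. Hence $Q$ is the unique minimal normal subgroup of $G$, $C_G(Q)=Q$, and $G$ has trivial center. Moreover, $Q$ is the largest normal $2$-subgroup of $G$.

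The non-trivial characters of $Q$ are the maps $y\mapsto(-1)^{\tr(yz)}$ with $0\ne z\in M_2(\F_2)$. They form two $G$-orbits, of lengths $9$ and $6$, according to the rank of $z$. The corresponding idempotents of $\Z[\frac12]Q$ are orthogonal, and their sum is $f=1-\frac1{16}\widetilde Q$. Those in one orbit are conjugate under $G$ and have a central sum. So, for every commutative ring $k$ in which $2$ is invertible, there are rings $R_1,R_2$ with
\begin{equation}\label{matrices}
kGf\cong M_9(R_1)\times M_6(R_2).
\end{equation}
In particular, $f$ is a sum of large idempotents.

Let $\rho:V\to G$ be any retraction. We prove that $\rho(u_H)=1$. Put $K=V_f$ and note that $Q\subseteq K$. Since $G$ has trivial center, Lemmas \ref{splitting} and \ref{central} give an integer $m$ with $\rho(K\cap V(m))=1$. Write $m=2^rm'$ with $m'$ odd. Enlarging $m$, we may assume that $r\ge1$ and $m'>1$. Put $K_0=K\cap V(m')$.

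We claim that $\rho(K_0)\ne1$. Consider the natural map $\pi:\Z G\to R=(\Z/m'\Z)Gf$. The kernel of $\pi$ on $K$ is $K_0$. So, if the claim fails, then $\rho|_K$ factors through $\pi(K)$. As $16f\in\Z G$, Lemma \ref{image} shows that $\U(R)'\subseteq\pi(K)$. By (\ref{matrices}) and Theorem \ref{stability}, $\U(R)'$ is perfect, so its image in the solvable group $G$ is trivial. The subgroup $[V,K]$ of $K$ is mapped into $\U(R)'$ by $\pi$. Hence $\rho([V,K])=1$. This contradicts $Q=[G,Q]\subseteq[V,K]$, and the claim follows.

Thus the normal subgroup $\rho(K_0)$ contains $Q$. We have $[V(2^r),K_0]\subseteq K\cap V(m)\subseteq\ker\rho$, and therefore $\rho(V(2^r))\subseteq C_G(Q)=Q$. Let $W$ be the normal subgroup of $V$ consisting of the units that are congruent to $1$ modulo the Jacobson radical of $\F_2G$. Then $W/V(2^r)$ is a finite $2$-group. So $\rho(W)$ is a normal $2$-subgroup of $G$, that is, $\rho(W)\subseteq Q$.

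The image of $\widetilde H$ in $\F_2[G/Q]$ is central and has square zero, and the kernel of $\F_2G\to\F_2[G/Q]$ is nilpotent. So $\widetilde H$ lies in the radical of $\F_2G$, and $u_H\in W$ by Lemma \ref{involution}. Finally, $u_H$ commutes with $C$. We conclude that $\rho(u_H)\in C_Q(C)=1$.
\end{proof}

\section{A torsion-free normal complement for $S_4$}

The group $S_4$ is also the unit group of a ring of block triangular matrices over $\F_2$, and the resulting retraction kills $u_H$ for $H=S_3$. In this case the torsion can be removed by a twist.

\begin{theorem}\label{S4}
The symmetric group $S_4$ has a torsion-free normal complement in $V(\Z S_4)$.
\end{theorem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. Let $\O=\Z[\omega]\oplus\Z[\omega]b$ be the ring with $b^2=1$ and $bs=\bar sb$ for $s\in\Z[\omega]$. It acts on $A=\F_4=\Z[\omega]/(2)$, with $b$ acting as conjugation, and this identifies $\O/2\O$ with $\End_{\F_2}(A)$. The subgroup $H=\langle\omega,b\rangle\cong S_3$ of $\U(\O)$ maps isomorphically onto $\GL(A)$. We take $G=A\rtimes H\cong S_4$, realized as the group of matrices $\left(\begin{smallmatrix}h&y\\0&1\end{smallmatrix}\right)$ with $h\in \GL(A)$ and $y\in A$. Linear extension gives ring homomorphisms $\sigma:\Z G\to\Z H\to\O$ and
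$$\pi:\Z G\to M_3(\F_2),\qquad\pi(v)=\mat{X(v)}{y(v)}{0}{\aug(v)},$$
where $X(v)$ is the reduction of $\sigma(v)$ modulo $2$.

For $v\in V$ there is a unique $h\in H$ congruent to $\sigma(v)$ modulo $2$. Write
$$\sigma(v)=\bigl(1+2(s'+t'b)\bigr)h,\qquad s',t'\in\Z[\omega],$$
and let $\delta(v)\in A$ be the class of $\overline{t'}$. Conjugation by $H$ preserves both $\Z[\omega]$ and $\Z[\omega]b$. Moreover $\omega(t'b)\omega^{-1}=\omega^2t'b$ and $b(t'b)b^{-1}=\overline{t'}b$, so the map $t'b\mapsto\overline{t'}$ is $H$-equivariant. It follows that $\delta(vw)=\delta(v)+X(v)\delta(w)$. Also $\delta$ vanishes on $G$. Therefore
$$\rho(v)=\mat{X(v)}{y(v)+\delta(v)}{0}{1}$$
defines a retraction $V\to G$.

Suppose that $v\in\ker\rho$ has prime order, and let $v'$ be its image in $\Z H$. First assume that $v'=1$. Then $\delta(v)=0$, so $y(v)=0$. Since $v\in1+\Delta(A)\Z G$, there is $a\in A$ with $v\equiv a$ modulo $\Delta(A)\Delta(G)$. This ideal is killed by $\pi$, so $\pi(a)=\pi(v)=1$ and $a$ is the identity. By Theorem \ref{torsion}(4), $v=1$, a contradiction.

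So $v'\ne1$. Write $\sigma(v)=s+tb$. As $X(v)=1$, we have $s\equiv1$ and $t\equiv0$ modulo $2$. By Theorem \ref{torsion}(1), the regular character of $H$ vanishes on $v'$, that is,
$$1+\sgn(v')+2(s+\bar s)=0.$$
Since $s+\bar s$ is even, this forces $\sgn(v')=-1$ and $s+\bar s=0$. Hence $v$ has order $2$, and $s=x\sqrt{-3}$ with $x$ an odd integer. Now $\sigma(v)^2=1$ gives $t\bar t=1+3x^2\equiv4\pmod 8$. So $t/2$ has odd norm, and $\delta(v)\ne0$.

Write $v=v_0+v_1$, where $v_0$ is supported on the even permutations and $v_1$ on the odd ones. Then $\sigma(v_0)=s$, $\sigma(v_1)=tb$, $\aug(v_0)=0$ and $\aug(v_1)=1$. Thus
$$\pi(v_0)=\mat{1}{y(v_0)}{0}{0},\qquad\pi(v_1)=\mat{0}{y(v_1)}{0}{1}.$$
The odd part of the equation $v^2=1$ reads $v_0v_1+v_1v_0=0$. Applying $\pi$, we get $y(v_0)+y(v_1)=0$, that is, $y(v)=0$. So $y(v)+\delta(v)\ne0$, contrary to $\rho(v)=1$.
\end{proof}

Combining Theorem \ref{S4} and Corollary \ref{radical} with the results of \cite{CSW} for $S_3$ and $A_4$, we obtain the following.

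\begin{corollary}
The symmetric group $S_n$ has a normal complement if and only if $n\le4$, and then it has a torsion-free one. The alternating group $A_n$ has a normal complement if and only if $n\le5$ or $n=8$, and it has a torsion-free one if and only if $n\le4$.
\end{corollary}

\section{General linear groups of degree two}

In this section $q$ is a power of a prime $p$, $k=\F_q$ and $G=\GL_2(q)$. We denote by $S=k^2$ the natural module and by $\pi:\Z G\to M_2(k)$ the corresponding ring homomorphism. The kernel of $\pi$ on $V$ is a normal complement, and we look for elements of prime order in it. For primes other than $p$ we use the Luthar--Passi method, in Hertweck's modular form \cite{Her}.

\begin{lemma}\label{coprime}
If $u\in V$ has prime order $\ell\ne p$, then $\pi(u)\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\pi(u)=1$. If $\varepsilon_z(u)\ne0$ for a central element $z$ of $G$, then $u=z$ by Theorem \ref{torsion}(1) applied to $uz^{-1}$. This is impossible, as $\pi$ is injective on $G$. By Theorem \ref{torsion}(2), $\varepsilon_x(u)$ can be non-zero only for non-central $x$ of order $\ell$. The class of such an $x$ is determined by its two distinct eigenvalues, which we lift to complex $\ell$-th roots of unity $\alpha,\beta$.

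Define a function $f$ on ordered pairs of $\ell$-th roots of unity by $f(\alpha,\beta)=f(\beta,\alpha)=\varepsilon_x(u)$ for these classes, and by $f=0$ elsewhere. Put $\widehat f(i,j)=\sum f(\alpha,\beta)\alpha^i\beta^j$. By Theorem \ref{torsion}(3), $\widehat f(j+1,j)$ is the value at $u$ of the Brauer character of $S\otimes\det^j$, and $\widehat f(j,j)$ is twice the value at $u$ of the Brauer character of $\det^j$. Every $\widehat f(i,j)$ is a Galois conjugate of one of these numbers, so it is a sum of two roots of unity. Parseval's identity gives
$$2\sum_x\varepsilon_x(u)^2=\sum_{\alpha,\beta} f(\alpha,\beta)^2=\frac1{\ell^2}\sum_{i,j \bmod \ell}|\widehat f(i,j)|^2\le4,$$
where $x$ runs through representatives of the conjugacy classes. Since the integers $\varepsilon_x(u)$ add up to $1$, exactly one of them is non-zero, and it equals $1$. So the Brauer character of $S$ takes the value $\alpha+\beta\ne2$ at $u$, a contradiction.
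\end{proof}

For units of order $p$ we compare Jordan blocks, as in the lattice method of \cite{BM}, but we work with the group ring as a bimodule. Let $\O$ be the unramified extension of $\Z_p$ with residue field $k$, and let $C=\langle u\rangle$ be a group of order $p$. We view an $(\O C,\O H)$-bimodule as an $\O[C\times H]$-module by $(c,h)m=cmh^{-1}$. For $h\in H$ with $h^p=1$, put $D_h=\langle(u,h)\rangle$; in particular $D_1=C$. The next lemma is a form of Carlson's connectedness theorem \cite{Car}.

\begin{lemma}\label{support}
Let $H$ be a finite group and let $L$ be an indecomposable $\O[C\times H]$-lattice that is projective over $H$. Let $h,h'\in H$ satisfy $h^p=h'^{\,p}=1$ and $h\ne h'$. Assume that $h=1$ or that $H$ is an elementary abelian $p$-group. Then $L$ is projective over $D_h$ or over $D_{h'}$.
\end{lemma}

\begin{proof}
Put $\Gamma=C\times H$. There is a class $\eta\in H^{2m}(\Gamma,\Z)$, with $m\geq1$, that is zero on $D_h$ and non-zero on $D_{h'}$. If $H$ is elementary abelian, take the Chern class of a character that is trivial on $D_h$ but not on $D_{h'}$. If $h=1$, inflate a suitable Chern class of the regular representation of $H$; this is possible because its total Chern class restricts to $(1-t^{p-1})^{|H|/p}\neq1$ in $H^*(\langle h'\rangle,\Z)=\Z[t]/(pt)$.

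Let $E=\End_\O(L)$, and let $\zeta\in H^2(\Gamma,\Z)$ be the class of the exact sequence $0\to\Z\to\Z C\to\Z C\to\Z\to0$. We have $\HH^*(\Gamma,\Z C\otimes E)=\HH^*(H,E)=0$, so $\zeta$ becomes a unit in the Tate cohomology ring $\HH^*(\Gamma,E)$. Consider $\theta=\eta\zeta^{-m}\in\HH^0(\Gamma,E)$. This ring is a finite quotient of the local ring $\End_{\O\Gamma}(L)$, so $\theta$ is a unit or is nilpotent.

If $\theta$ is a unit, then its restriction to $D_h$ is both a unit and zero, so $\HH^0(D_h,E)=0$. The restriction of $\eta$ to $D_{h'}$ is a unit of $\HH^*(D_{h'},\Z)$. So, if $\theta$ is nilpotent, then its restriction to $D_{h'}$ is a nilpotent unit, and $\HH^0(D_{h'},E)=0$. The result now follows from Higman's criterion.
\end{proof}

\begin{proposition}\label{defining}
If $p$ is odd and $u\in V$ has order $p$, then $\pi(u)\ne1$.
\end{proposition}

\begin{proof}
Suppose that $u$ acts trivially on $S$, and let $C=\langle u\rangle$. Let $B$ be the group of upper triangular matrices in $G$, let $Z$ be the center of $G$, and let $U$ consist of the matrices $h(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Put $g=h(1)$. All elements of order $p$ in $G$ are conjugate. By Theorem \ref{torsion}, $\varepsilon_g(u)=1$ and the partial augmentations of $u$ at all other classes vanish.

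\emph{Step 1: a summand of the group ring.} The center $Z$ acts on $S$ by a character, which we lift to $\lambda:Z\to\U(\O)$. Let $e_\lambda\in\O Z$ be the corresponding idempotent. Consider the $(\O C,\O G)$-bimodule $\O Ge_\lambda$. For $x\in G$, the map $m\mapsto umx^{-1}$ has trace $|C_G(x)|\varepsilon_x(u)$ on $\O G$. Hence $(u,g)$ has trace $|C_G(g)|/|Z|=q$ on $\O Ge_\lambda$.

Decompose $\O Ge_\lambda$ into indecomposable bimodules, and let $M$ be the sum of those that are projective over $C$. By Lemma \ref{support} the others are projective over $D_g$, so $(u,g)$ has trace zero on them. Thus $(u,g)$ has trace $q$ on $M$.

The permutation module $k[G/B]$ is the sum of the trivial module and the projective Steinberg module. So $\Ind_B^GS\cong S\oplus P$ with $P$ projective. The $kC$-module $M\otimes_{\O G}P$ is free, because $M/pM$ is. The $kC$-module $M\otimes_{\O G}S$ is a summand of $\O Ge_\lambda\otimes_{\O G}S=S$. Therefore
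\begin{equation}\label{small}
M\otimes_{\O B}S\text{ is the sum of a free $kC$-module and a trivial one of dimension at most }2.
\end{equation}

\emph{Step 2: passage to $U$.} The group $Z$ acts on $M$ by scalars, so the summands of $M$ over $C\times ZU$ and over $C\times U$ are the same. Say that an indecomposable summand has \emph{type} $h\in U$ if it is not projective over $D_h$. By Lemma \ref{support}, a summand has at most one type.

Let $Y$ be an indecomposable summand of $M$ over $C\times B$ that is not projective over $D_g$. The normal subgroup $ZU$ has index $q-1$ in $B$, which is prime to $p$. So $Y$ is a summand of $Y_0\otimes_{\O ZU}\O B$ for some indecomposable summand $Y_0$ of its restriction to $C\times ZU$. This restriction is then a sum of $B$-conjugates of $Y_0$, and we may choose $Y_0$ of type $g$. The group $B/ZU$ permutes $U\setminus\{1\}$ regularly. Hence the $q-1$ conjugates of $Y_0$ have different types and are pairwise non-isomorphic. They all occur in the restriction of $Y$. Comparing ranks gives $Y\cong Y_0\otimes_{\O ZU}\O B$, and $Y_0$ is the only summand of type $g$ in a decomposition of $Y$.

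Let $L$ be the sum of the lattices $Y_0$ over all such $Y$ in a decomposition of $M$. Then $L\otimes_{\O ZU}\O B$ is a summand of $M$ over $C\times B$. So $L\otimes_{\O U}S$ is a summand of $M\otimes_{\O B}S$.

The complement of $L$ in $M$ is projective over $D_g$, and $L$ is projective over $D_h$ for $h\ne g$. Thus the trace of $(u,h)$ on $L$ is $q$ if $h=g$, and is zero for the other $h\in U$. Now $L$ is free over the commutative local ring $\O U$, and the trace of $(u,h)$ is $q$ times the coefficient of $h$ in the $\O U$-valued trace of $u$. Therefore
\begin{equation}\label{trace}
\tr_{\O U}(u\mid L)=g.
\end{equation}

\emph{Step 3: a count of Jordan blocks.} Since $p$ is odd, $h(t)\mapsto1+ty+\frac12t^2y^2$ defines a ring homomorphism $\O U\to k[y]/(y^3)$. For $j=1,2,3$, put
$$X_j=L\otimes_{\O U}k[y]/(y^j).$$
This is a $kC$-module that is free over $k[y]/(y^j)$. As $S\cong k[y]/(y^2)$ over $U$, Step 2 and (\ref{small}) show that $X_2$ is the sum of a free $kC$-module and a trivial one of dimension $d\le2$.

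The module $X_1$ is the reduction modulo $p$ of the $\O C$-lattice $L\otimes_{\O U}\O$. Because $\O$ is unramified, this lattice is a sum of $a$ copies of $\O$, $b$ copies of $\O[\zeta_p]$ and a free module (see \cite[\S34]{CR}). The trace of $u$ on it is $a-b$, which equals $1$ by (\ref{trace}). So each group $\HH^i(C,X_1)$ has the odd dimension $r=a+b$.

Multiplication by $y$ gives an exact sequence
\begin{equation}\label{extension}
0\to X_1\to X_2\to X_1\to0,
\end{equation}
with connecting maps $\partial_i:\HH^i(C,X_1)\to\HH^{i+1}(C,X_1)$. The sequence $0\to X_2\to X_3\to X_1\to0$ maps onto (\ref{extension}). Hence the image of $\partial_0$ lies in the image of $\HH^1(C,X_2)\to\HH^1(C,X_1)$, which is the kernel of $\partial_1$. So $\rk\partial_0+\rk\partial_1\le r$, and
$$2\ge d=\dim\HH^1(C,X_2)=2r-\rk\partial_0-\rk\partial_1\ge r.$$
As $r$ is odd, we get $r=1$. Thus $X_1$ is the sum of $k$ and a free $kC$-module, and $\Ext^1_{kC}(X_1,X_1)=\Ext^1_{kC}(k,k)$.

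If (\ref{extension}) splits over $kC$, then $X_2\cong X_1\otimes_kk[y]/(y^2)$, and the trace of $u$ over $k[y]/(y^2)$ lies in $k$. But this trace is $1+y$, by (\ref{trace}). So (\ref{extension}) does not split. Then $X_2$ is the sum of a free module and a Jordan block of size $2$. Since $p>2$, this block is neither trivial nor free, which contradicts the description of $X_2$ above.
\end{proof}

\begin{theorem}\label{GL2}
The group $\GL_2(q)$ has a torsion-free normal complement in $V(\Z\GL_2(q))$ if and only if $q$ is odd or $q=2$. For odd $q$, the units that act trivially on the natural module form such a complement.
\end{theorem}

\begin{proof}
For odd $q$, combine Lemma \ref{coprime} and Proposition \ref{defining}. The group $\GL_2(2)\cong S_3$ is covered by \cite{CSW}. If $q\ge4$ is even, then $\SL_2(q)$ is a non-abelian minimal normal subgroup of $\GL_2(q)$, and Theorem \ref{nonsolvable}(3) applies.
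\end{proof}

\begin{corollary}
If $q$ is odd, then the natural representation embeds every finite subgroup of $V(\Z\GL_2(q))$ in $\GL_2(q)$.
\end{corollary}

\begin{remark}
By Corollary \ref{radical}, the only non-abelian simple groups that could have a torsion-free normal complement are the groups $\SL_n(q)$ with $q$ odd and $\gcd(n,q-1)=1$, so that $n\ge3$. We do not know whether any of them has one. The proof of Proposition \ref{defining} uses that the centralizer of an element of order $p$ is abelian, and this fails for transvections when $n\ge3$.
\end{remark}

\end{document}
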